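\documentclass[12pt,oneside,reqno,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ANG}[1]{\langle #1 \rangle}

\title[Discriminant kernels and Clifford units]%
{Discriminant kernels and Clifford units:\\
 a short proof of a theorem of Hashimoto and Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
By a theorem of Hashimoto and Lee,
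 the discriminant kernel of an even lattice of rank $3$
 is the group of homogeneous units of its Clifford algebra, modulo sign.
We give a short elementary proof,
 which consists in differentiating an element of the Clifford group
 along the dual lattice.
The argument treats both signs of the determinant at once,
 and it describes the discriminant kernel in every rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sect:intro}

In \cite{HL}, Hashimoto and Lee realized free groups of unbounded rank
 as automorphism groups of K3 surfaces with Picard number $3$.
Their main theorem is a statement about lattices:
 it expresses the isometries of an even lattice $L$ of rank $3$
 acting trivially on $L^\vee/L$
 by units of the Clifford algebra of $L$.
The purpose of this paper is to prove that theorem
 directly from the definitions.

The model for our argument is the case of one reflection.
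Let $r \in L$ be a primitive vector with $\ANG{r,r} \neq 0$.
Its inverse in the rational Clifford algebra is $r^{-1}=2r/\ANG{r,r}$,
 so the reflection $s_r$ in $r$ satisfies
\begin{equation*}
 v-s_r(v) = \ANG{v,r} \cdot r^{-1}.
\end{equation*}
As $v$ runs over $L^\vee$, the number $\ANG{v,r}$ runs over $\Z$.
Hence $s_r$ moves each $v \in L^\vee$ by a vector of $L$
 exactly when $r^{-1}$ is integral.
For a general isometry, $r$ is replaced by
 a primitive element $\alpha$ of the Clifford algebra,
 and $\ANG{v,r}$ by a derivative $\partial_v \alpha$.
The only change is that one has to differentiate several times
 to reach the coefficients of $\alpha$.

{\bf Notations.}
We write $\Cl(L)=\Cl^+(L) \oplus \Cl^-(L)$
 for the Clifford algebra of $L$ over $\Z$,
 and $N\alpha=\alpha\alpha^*$ for the norm.
The subscript $D$ on a group of isometries of $L$
 indicates the subgroup acting trivially on $L^\vee/L$.
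(Definitions are collected in Section \ref{sect:preliminaries}.)

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{HL}}] \label{thm:intro}
For a non-degenerate even lattice $L$ of rank $3$, put
\begin{equation*}
 \Cl^\pm(L)^\times :=
 \{ \alpha \in \Cl^+(L) \cup \Cl^-(L) \bigm| N\alpha=\pm 1 \},
\end{equation*}
 and let $\varepsilon_\alpha$ be $1$ for even $\alpha$
 and $-1$ for odd $\alpha$.
Conjugation by any $\alpha \in \Cl^\pm(L)^\times$ preserves $L$, and
\begin{equation*}
 \Cl^\pm(L)^\times/\{\pm 1\} \rightarrow O_D(L); \quad
 \pm\alpha \mapsto h_\alpha :=
 (v \mapsto \varepsilon_\alpha \cdot \alpha v \alpha^{-1})
\end{equation*}
 is an isomorphism, with $\det(h_\alpha)=\varepsilon_\alpha$.
The subgroups $SO_D(L)$ and $SO^+_D(L)$ correspond to
 the even elements of norm $\pm 1$ and of norm $1$, respectively.
\end{theorem}

We obtain this as Theorem \ref{thm:MAIN} and Corollary \ref{cor:SO}.
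The ingredients are the monomial basis of $\Cl(L)$
 and the generation of $O(L \otimes \Q)$ by reflections.
The rank matters only for showing that
 every homogeneous unit normalizes $L \otimes \Q$.

The proof in \cite[Sections 3.3--3.8]{HL} starts from the same two facts.
It then embeds $L$ and $L(-1)$ as orthogonal complements in
 the unimodular lattice $W=\wedge^2 \Cl^+(L)$,
 computes a two-sided quaternion action on $W$,
 and glues isometries by discriminant forms.
Integrality comes from an isomorphism $PSL_4(\Z) \cong SO^+(W)$,
 deduced from the maximality of $SL_4(\Z)$
 among discrete subgroups of $SL_4(\R)$.
Determinant $-1$ needs a further action,
 built from a duality between $\Cl^+(L)$ and $\Cl^-(L)$.
None of these steps is needed below.

In arbitrary rank, the closest result we know is due to
 Madapusi Pera \cite[Lemma 2.6]{MP}.
It relates even Clifford units to the discriminant kernel
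 at an odd prime $p$,
 by embedding the lattice in a self-dual one
 and using the group scheme $\operatorname{GSpin}$ of the latter
 (for the self-dual theory, see \cite{Ba}).
Thus the shape of the statement in higher rank is not new.
Our proof, however, uses no auxiliary lattice, localization
 or group scheme, and the prime $2$ plays no special role.
See also \cite{HK} for the discriminant kernels of some specific lattices,
 and \cite{HM,Z} for Clifford groups of general quadratic modules.

Our tools are classical.
The operators $\partial_v$ are the interior products of
 Chevalley \cite{C} and Bourbaki \cite[\S 9]{Bo}.
Over a field, they are a standard way to find
 the kernel of $\alpha \mapsto h_\alpha$,
 and isolating a top coefficient by repeated interior products
 is the usual proof that the spinor module is irreducible
 (see e.g.\ \cite{Me}).
The contribution of this paper is to apply that device over $\Z$,
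 to the left ideal $\Cl(L)\,\alpha$.

\subsection*{Structure of the paper}

Section \ref{sect:preliminaries} fixes the definitions.
In Section \ref{sect:main} we state Main Theorem,
 prove one lemma on left ideals, and deduce the theorem from it.

\section{Preliminaries} \label{sect:preliminaries}

\subsection{Lattices}

Throughout, $L$ is an even lattice of rank $n$,
 that is, a free $\Z$-module of rank $n$ with
 a non-degenerate symmetric bilinear form
 $\ANG{~,~} \colon L \times L \rightarrow \Z$
 such that all $\ANG{v,v}$ are even.
Put $V := L \otimes \Q$.
We fix a basis $(E_i)$ of $L$
 and define $E_i^\vee \in V$ by $\ANG{E_i^\vee,E_j}=\delta_{ij}$.
The $E_i^\vee$ form a basis of the dual lattice $L^\vee \supseteq L$.

The discriminant kernel $O_D(L)$ is the group of isometries of $L$
 inducing the identity on $L^\vee/L$.
For $g \in O(V)$, we have
\begin{equation} \label{eq:kernel}
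 g \in O_D(L)
 \quad \Longleftrightarrow \quad
 E_i^\vee-g(E_i^\vee) \in L \ \text{ for all } i.
\end{equation}
Indeed, the right-hand side says that $(\id-g)L^\vee \subseteq L$.
This forces $g(L) \subseteq L$,
 and then $g(L)=L$ because $\det(g)=\pm 1$.

Every $g \in O(V)$ is a product of reflections
\begin{equation*}
 s_r \colon v \mapsto v-\frac{2\ANG{v,r}}{\ANG{r,r}}\, r
 \qquad (r \in V, ~ \ANG{r,r} \neq 0).
\end{equation*}
(We recall the standard argument.
Take a non-isotropic $t \in V$.
One of $g(t)-t$ and $g(t)+t$ is non-isotropic,
 and accordingly $s_{g(t)-t}$ or $s_t s_{g(t)+t}$ sends $g(t)$ to $t$.
Now apply induction to $t^\bot$.)

\subsection{Clifford algebras}

The Clifford algebra $C := \Cl(L)$ is the quotient of
 the tensor algebra of $L$ by the relations $v^2=\frac{1}{2}\ANG{v,v}$.
In $C_\Q := C \otimes \Q$, which is the Clifford algebra of $V$,
 we have $vw+wv=\ANG{v,w}$ for $v,w \in V$.
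The monomials
\begin{equation*}
 E_I := E_{i_1} \cdots E_{i_k}, \qquad
 I=\{ i_1<\cdots<i_k \} \subseteq \{ 1,\ldots,n \},
\end{equation*}
 with $E_\varnothing=1$, form a $\Z$-basis of $C$;
 likewise, the monomials in any basis of $V$ form a $\Q$-basis of $C_\Q$
 \cite[\S 9, no.~3]{Bo}.
In particular, $C \subseteq C_\Q$ and
\begin{equation} \label{eq:intersections}
 C \cap \Q=\Z, \qquad C \cap V=L.
\end{equation}
By the coefficients of an element of $C_\Q$
 we mean its coordinates in the basis $(E_I)$.

The even part $\Cl^+(L)$ and the odd part $\Cl^-(L)$ are spanned by
 the products of an even and of an odd number of vectors,
 and similarly over $\Q$.
An element $x \neq 0$ of one of the two parts is called homogeneous;
 we put $\varepsilon_x=1$ if it is even and $\varepsilon_x=-1$ if it is odd.
The inverse of a homogeneous unit is homogeneous.
Let $x \mapsto x^*$ be the anti-involution of $C_\Q$
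 fixing $V$ pointwise, and put $Nx := xx^*$.
This anti-involution preserves $C$ and the parity.

{\bf Clifford group.}
Let $G$ be the group of homogeneous units $\alpha$ of $C_\Q$
 with $\alpha V \alpha^{-1}=V$.
For $\alpha \in G$ and $v \in V$, put
\begin{equation*}
 h_\alpha(v) := \varepsilon_\alpha \cdot \alpha v \alpha^{-1}.
\end{equation*}
Since $h_\alpha(v)^2=v^2$,
 this defines a homomorphism $h \colon G \rightarrow O(V)$.
A non-isotropic vector $r$ satisfies
 $-rvr^{-1}=v-\ANG{v,r}\,r^{-1}=s_r(v)$,
 so $r \in G$ and $h_r=s_r$.
Therefore \emph{$h$ is surjective}.

The spinor norm of $h_\alpha$, normalized as in \cite{HL},
 is the class of $N\alpha$ in $\Q^\times/(\Q^\times)^2$.
The group $SO^+(L)$ consists of the elements of $SO(L)$
 with positive spinor norm.

\section{Proof of Main Theorem} \label{sect:main}

\subsection{Statement of Main Theorem}

Let $C^\times$ be the unit group of the ring $C$,
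 and define $\Cl^\pm(L)^\times$ as in Theorem \ref{thm:intro}.

\begin{theorem}[Main Theorem] \label{thm:MAIN}
Let $L$ be an even lattice of any rank $n$.
\begin{itemize}
\item[(1)]
 Each $\alpha \in G \cap C^\times$ satisfies
 $\alpha L \alpha^{-1}=L$ and $\det(h_\alpha)=\varepsilon_\alpha$,
 and $h$ induces an isomorphism
 \begin{equation*}
  (G \cap C^\times)/\{ \pm 1 \} \cong O_D(L).
 \end{equation*}
\item[(2)]
 If $n=3$, then $G \cap C^\times=\Cl^\pm(L)^\times$,
 and this is the group of all homogeneous units of $C$.
\end{itemize}
\end{theorem}

\begin{corollary} \label{cor:SO}
If $n=3$, then $h$ induces isomorphisms
\begin{align*}
 \{ \alpha \in \Cl^+(L) \bigm| N\alpha=\pm 1 \}/\{ \pm 1 \}
 & \cong SO_D(L), \\
 \{ \alpha \in \Cl^+(L) \bigm| N\alpha=1 \}/\{ \pm 1 \}
 & \cong SO^+_D(L).
\end{align*}
\end{corollary}
\begin{proof}
The isometry $h_\alpha$ has determinant $\varepsilon_\alpha$
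 and spinor norm $N\alpha$.
\end{proof}

\subsection{Derivations of $\Cl(L)$}

For $v \in V$, let $\partial_v$ be the linear operator on $C_\Q$
 given on homogeneous elements by
\begin{equation*}
 \partial_v x := vx-\varepsilon_x \, xv.
\end{equation*}
Then $\partial_v 1=0$ and $\partial_v w=\ANG{v,w}$ for $w \in V$.
Expanding both sides gives the Leibniz rule
\begin{equation} \label{eq:leibniz}
 \partial_v(xy)=(\partial_v x)\,y+\varepsilon_x \, x\,(\partial_v y)
 \qquad (x,y \text{ homogeneous}).
\end{equation}
Hence $\partial_i := \partial_{E_i^\vee}$
 deletes the letter $E_i$ from a monomial:
\begin{equation} \label{eq:delete}
 \partial_i E_I =
 \begin{cases}
  \pm E_{I \setminus \{i\}} & \text{if} \quad i \in I, \\
  0 & \text{if} \quad i \notin I.
 \end{cases}
\end{equation}
In particular $\partial_i C \subseteq C$,
 although $E_i^\vee$ need not belong to $C$.

\begin{lemma} \label{lem:ideal}
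Let $J$ be a left ideal of $C$ with $\partial_i J \subseteq J$ for all $i$.
Then $J$ contains the coefficients of each of its elements.
\end{lemma}
\begin{proof}
We use induction on the number of non-zero coefficients of
 $x=\sum_K x_K E_K \in J$, the case $x=0$ being trivial.
Choose $I$ of largest cardinality with $x_I \neq 0$,
 and apply the operators $\partial_i$ $(i \in I)$ one after another.
By (\ref{eq:delete}), this sends $E_I$ to $\pm 1$
 and kills each $E_K$ with $K \not\supseteq I$,
 hence every other monomial occurring in $x$.
So it sends $x$ to $\pm x_I$, and $x_I \in J$.
Then $x-E_I\,x_I$ lies in $J$ and has one non-zero coefficient fewer.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MAIN}}

\begin{proof}[Proof of {\rm (1)}]
For $\alpha \in G$ we have
 $\varepsilon_\alpha\,\alpha v=h_\alpha(v)\,\alpha$, and therefore
\begin{equation} \label{eq:key}
 \partial_i \alpha=u_i\,\alpha,
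 \qquad \text{where} \quad
 u_i := E_i^\vee-h_\alpha(E_i^\vee) \in V.
\end{equation}
By (\ref{eq:kernel}),
 $h_\alpha$ lies in $O_D(L)$ if and only if all $u_i$ lie in $L$.

\medskip
{\bf Claim 1:}
 $\Ker(h)=\Q^\times$, and $\det(h_\alpha)=\varepsilon_\alpha$
 for $\alpha \in G$.

Scalars lie in the kernel.
If $h_\alpha=\id$, then $\partial_i\alpha=0$ for all $i$ by (\ref{eq:key}),
 so $\alpha$ is a scalar by (\ref{eq:delete}).
For arbitrary $\alpha \in G$, write $h_\alpha=s_{r_1} \cdots s_{r_k}$.
Then $\alpha$ is a scalar multiple of $r_1 \cdots r_k$,
 whence $\varepsilon_\alpha=(-1)^k=\det(h_\alpha)$.

\medskip
{\bf Claim 2:}
 If $\alpha \in G \cap C^\times$, then $h_\alpha \in O_D(L)$.
In particular, $\alpha L \alpha^{-1}=L$.

Indeed, $u_i=(\partial_i\alpha)\,\alpha^{-1} \in C \cap V=L$.

\medskip
{\bf Claim 3:}
 Every $g \in O_D(L)$ equals $h_\alpha$
 for some $\alpha \in G \cap C^\times$.

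Choose $\alpha \in G$ with $h_\alpha=g$.
After multiplying by a rational number, we may suppose that
 the coefficients of $\alpha$ are integers
 with greatest common divisor $1$.
Since $u_i \in L$, the formulas (\ref{eq:leibniz}) and (\ref{eq:key}) give
\begin{equation*}
 \partial_i(x\alpha)
 =(\partial_i x+\varepsilon_x \, x u_i)\,\alpha \in C\alpha
\end{equation*}
 for all homogeneous $x \in C$.
Thus Lemma \ref{lem:ideal} applies to the left ideal $C\alpha$.
This ideal therefore contains the coefficients of $\alpha$,
 and so it contains $1$.
In other words, $\alpha^{-1} \in C$.

\medskip
By Claims 2 and 3, $h$ maps $G \cap C^\times$ onto $O_D(L)$.
By Claim 1 and (\ref{eq:intersections}),
 the kernel of this map is $\Q^\times \cap C^\times=\{ \pm 1 \}$.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
Let $(t_1,t_2,t_3)$ be an orthogonal basis of $V$.
The $t_i$ anticommute, so $*$ fixes $1$ and the $t_i$,
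 and negates the $t_it_j$ $(i<j)$ and $t_1t_2t_3$.
Hence the fixed space of $*$ is $\Q \oplus V$.
Let $\alpha \in C$ be homogeneous and $v \in V$.
The even element $\alpha\alpha^*$ and the odd element $\alpha v\alpha^*$
 are both fixed by $*$, so
\begin{equation*}
 N\alpha \in C \cap \Q=\Z, \qquad \alpha v \alpha^* \in V.
\end{equation*}
If $\alpha \in C^\times$, the same holds for $\alpha^{-1}$,
 and $1=\alpha \, N(\alpha^{-1}) \, \alpha^*=N(\alpha^{-1}) \cdot N\alpha$
 shows that $N\alpha=\pm 1$.
Conversely, suppose that $N\alpha=\pm 1$.
Then $(N\alpha)\,\alpha^* \in C$ is a right inverse of $\alpha$,
 hence its inverse, as $C_\Q$ is finite-dimensional.
Moreover $\alpha V \alpha^{-1}=\alpha V \alpha^* \subseteq V$,
 with equality by dimension.
Thus $\alpha \in G \cap C^\times$.
\end{proof}

\begin{example}
To see Claim 3 in coordinates, take $n=3$ and an even element
\begin{equation*}
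 \alpha=x_0+x_1E_2E_3+x_2E_3E_1+x_3E_1E_2 \in G
\end{equation*}
 with $x_j \in \Z$ and $h_\alpha \in O_D(L)$.
Then $x_1=\partial_3\partial_2\alpha=\partial_3(u_2\alpha)$, that is,
\begin{equation*}
 x_1\,\alpha^{-1}=\ANG{E_3^\vee,u_2}-u_2u_3 \in C.
\end{equation*}
Permuting the indices cyclically gives
 $x_2\alpha^{-1},\,x_3\alpha^{-1} \in C$,
 and expanding $\alpha\alpha^{-1}=1$ then gives $x_0\alpha^{-1} \in C$.
If $\gcd(x_0,\ldots,x_3)=1$, it follows that $\alpha^{-1} \in C$.
\end{example}

\begin{remark}
The proof of Theorem \ref{thm:MAIN} is unchanged if $\Z$ is replaced by
 a principal ideal domain $R$ of characteristic $\neq 2$
 and $\Q$ by its field of fractions.
Here ``even'' means $\ANG{v,v} \in 2R$,
 the kernel $\{ \pm 1 \}$ becomes $R^\times$,
 and the condition $N\alpha=\pm 1$ becomes $N\alpha \in R^\times$.
Taking $R=\Z_p$, with $p=2$ allowed,
 gives the local version used in \cite[Sections 4 and 5]{HL}.
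\end{remark}

\end{document}
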